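\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\Qb{{\overline{\mathbb Q}}}\def\cO{{\mathcal O}}
\def\Gal{{\rm Gal}}\def\Spec{{\rm Spec\,}}\def\tr{{\rm tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}

\title{Braids, primes and the Riemann hypothesis\\ for Galois automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fix a prime $\ell$. An automorphism $g$ of $\Qb$ acts on the $\ell$-adic Tate module of every curve defined over its fixed field, and so gives each such curve a zeta function. We prove that if these zeta functions have integer coefficients and a common zero-free half-plane, then they satisfy the Riemann hypothesis, in the form that allows bad reduction. Moreover, unless all its eigenvalues are roots of unity, $g$ is a Frobenius element at a prime. No purity and no independence of $\ell$ are assumed. The same argument proves the converse of Grothendieck's monodromy theorem, and singles out the primes, with their non-abelian monodromy, among the loops of the scaling flow on the adele class space. The proof treats $g$ as a braid and extracts a place from its linking numbers, using the ergodicity of the action of a number field on its adeles.

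\paragraph{Mathematics Subject Classification 2020.} 11R32, 11G20; 11R56, 11N37, 14H30, 20F36.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper shows that, for an automorphism of the field of algebraic numbers, the Riemann hypothesis for curves follows from two much weaker properties: the zeta functions have integer coefficients, and some half-plane contains none of their zeros. The reason is that these two properties force the automorphism to come from a place.

The question arises from the geometric class field theory of A.~Connes and C.~Consani \cite{CC1,CC2}. They represent a prime $p$ by a periodic orbit $C_p$, of length $\log p$, of the scaling flow on $X_\Q=\Q^\times\backslash\A_\Q/\widehat\Z^*$. They identify the monodromy of $C_p$ in the adele class space $\Q^\times\backslash\A_\Q$ with the Frobenius in the abelianized fundamental group of $\Spec\Z_{(p)}$. At this abelian level, every integer $n\geq2$ gives a loop of length $\log n$ with monodromy $n$. One is led to ask what distinguishes the primes once the full group $G=\Gal(\Qb/\Q)$ is taken into account. In the Mumford--Mazur analogy a conjugacy class of $G$ is a loop, and the problem is to recognize the loops that run along one of the knots. At the archimedean place the answer is the theorem of Artin and Schreier: the complex conjugations are the involutions of $G$. A Frobenius element, on the other hand, generates a copy of $\widehat\Z$, as does almost every element of $G$.

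We recognize these loops by their zeta functions. Fix a prime $\ell$. For $g\in G$ let $F_g$ be its fixed field. If $C$ is a smooth projective curve over $F_g$, not necessarily geometrically connected, then $g$ acts on the rational $\ell$-adic Tate module $V_\ell(C)$ of its Jacobian. We call $g$ \emph{integral} if
\[
P_C(g;T):=\det\bigl(T-g\mid V_\ell(C)\bigr)\in\Z[T]\qquad\text{for every curve $C$ over $F_g$.}
\]
The complex roots of these polynomials are then called the \emph{eigenvalues} of $g$. We write $\rho_g(t)$ for the supremum of their absolute values over the curves of genus at most $t$. Let $n(g)$ be the value at $g$ of the $\ell$-adic cyclotomic character. It is the determinant of $g$ on an elliptic curve, so it is an integer when $g$ is integral. Finally, $g_\ell$ denotes the pro-$\ell$ part of $g$.

The main result is the following alternative.

\begin{theorem1}
There is a constant $\delta>0$, depending only on $\ell$, such that every integral $g\in G$ satisfies exactly one of the following.
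\begin{enumerate}
\item[(i)] The integer $q=|n(g)|$ is $1$ or a prime power, and every eigenvalue of $g$ has absolute value $1$, $\sqrt q$ or $q$. If $q>1$, then $g$ fixes a finite place of $\Qb$ and acts on its residue field by $x\mapsto x^q$. If $q=1$, then $g_\ell$ lies in the inertia group of a place not above $\ell$.
\item[(ii)] There is $c>0$ such that $\rho_g(t)\geq c\,t^{\delta}$ for all $t\geq1$.
\end{enumerate}
In particular, an integral element with bounded eigenvalues satisfies $(i)$.
\end{theorem1}

When $q>1$, the absolute values $1$ and $q$ occur only for curves with bad reduction at the place fixed by $g$. Thus an arbitrary bound on the eigenvalues, for a single $\ell$, implies the Riemann hypothesis. It also implies that the polynomials $P_C(g;T)$ are the same for all primes $\ell\nmid q$. Weil's theorem over finite fields is an input to the proof, and nothing is claimed about the zeros of the Riemann zeta function.

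Frobenius elements are the longitudes of the knots. The case $q=1$ characterizes the meridians, and here no integrality assumption is needed. The ``if'' part of the next statement is Grothendieck's monodromy theorem.

\begin{theorem2}
An element $g\in G$ acts quasi-unipotently on $V_\ell(C)$ for every curve $C$ over $\Q$ if and only if $g_\ell$ lies in the inertia group of a place of $\Qb$ not above $\ell$.
\end{theorem2}

The proofs use Y.~Ihara's view of a Galois automorphism as a profinite braid \cite{I,KMT}. Suppose that $h\in G$ fixes a primitive $m$-th root of unity $\zeta$. Its \emph{Kummer character} $\kappa:F_h^\times\to\Z/m$ is defined by $h(x^{1/m})=\zeta^{\kappa(x)}x^{1/m}$. The dictionary we need is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c}
\textbf{Pure braid} on $A\subset\C$ & \textbf{Automorphism} $h$, with $A\subset F_h$\\ \hline
Action on $\pi_1(\C\setminus A)$ & Action on the pro-$\ell$ group $\pi_1(\A^1_{\Qb}\setminus A)$\\
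Linking number of the strands $a,b$ & $\kappa(a-b)$\\
Gassner matrix & Action on abelian covers of the line\\
Fixed point indices are integers & $h$ is integral
\end{tabular}
\end{center}

We say that a character $\kappa:F^\times\to\Z/\ell$ of a field $F$, with $\kappa(-1)=0$, is \emph{universal} if it realizes every pattern of linking numbers. This means that for every $N$ and every family $(c_{ab})_{1\leq a<b\leq N}$ in $\Z/\ell$ there are distinct $x_1,\dots,x_N\in F$ with $\kappa(x_a-x_b)=c_{ab}$. In Section~\ref{adelic} we use the adele class space to show that the only obstruction to universality comes from places.

\begin{theorem3}
Let $E$ be a number field and $\kappa:E^\times\to\Z/\ell$ a character with $\kappa(-1)=0$. If $\kappa$ is not universal, then $\kappa=\sum_{v\in V}\kappa_v$ for a finite set $V$ of places of $E$ and continuous characters $\kappa_v:E_v^\times\to\Z/\ell$.
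\end{theorem3}

In Section~\ref{places} we deduce that an automorphism whose Kummer character is neither trivial nor universal fixes a place. In Section~\ref{gassner} we show that universality forces large eigenvalues. On $N$ strands, integrality and bounded eigenvalues imply that a certain trace, formed from the Gassner matrix, is a sum of $O(N^2)$ monomials. This trace determines the hexagons of the linking graph, and for a suitable graph at least a constant times $N^3$ monomials are required. Section~\ref{rh} completes the proofs and returns to the scaling flow.

Let us place these results with respect to earlier work. J.~Neukirch characterized the decomposition groups of $G$ by their structure as profinite groups \cite[Ch.~XII]{NSW}. A.~Tamagawa characterized the geometric sections for a curve over a finite field by counting points on its covers \cite{T}. The first result concerns a large subgroup, and in the second the finite field is given in advance. A.~Snowden recovered finite fields from the identities satisfied by Jacobi sums \cite{Sn}. Profinite-valued point counts over pseudofinite fields, which are related to our zeta functions, are studied by W.~Johnson \cite{J}. We know of no earlier result deriving purity for a single automorphism from a growth condition.

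Several ingredients of the proof are borrowed. The $\ell$-adic Gassner matrix and the reading of Kummer characters as linking numbers come from \cite{I,KMT}. The relation between twisted traces, fixed point indices and entropy is classical for braids \cite{F}. Our rank estimate is an instance of the partial derivative method of Nisan and Wigderson \cite{NW}. Section~\ref{adelic} uses the counting lemma for quasi-random graphs \cite{CGW} and the orthogonality argument of Daboussi and K\'atai \cite{K}, in the spirit of \cite{FH}. The idea that a multiplicative subgroup which omits a pattern should come from a valuation is familiar in model theory \cite{DHK}.

\section{Notations}

We fix an embedding $\Qb\subset\Qb_\ell$. Curves are smooth and projective, and the genus of a curve is the dimension of its Jacobian. We write $\langle g\rangle$ for the closed subgroup generated by $g\in G$. It is the absolute Galois group of $F_g$.

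For a place $v$ of $\Qb$, let $D_v\subset G$ be its stabilizer. If $v$ lies above $p$, an element $g\in D_v$ acts on the residue field as the power $\deg(g)\in\widehat\Z$ of $x\mapsto x^p$. The inertia group is the kernel of $\deg$. For archimedean $v$ it is $D_v$ itself. If $\deg(g)$ is an integer $f\geq1$, we call $g$ a \emph{Frobenius element of norm $p^f$}.

\begin{fact}[F.~K.~Schmidt, Artin--Schreier; {\cite[\S12.1]{NSW}}]\label{schmidt}
If $v\neq v'$, then $D_v\cap D_{v'}=1$. Every non-trivial element of finite order in $G$ generates $D_v$ for an archimedean place $v$.
\end{fact}

It follows that \emph{if a non-trivial $\tau\in\langle g\rangle$ fixes $v$, then $g$ fixes $v$}. Indeed $\tau=g\tau g^{-1}$ also fixes $gv$.

\begin{fact}[Weil, Grothendieck; {\cite[IX, 3.6, 4.3, 4.4]{SGA7}}]\label{weil}
Let $C$ be a curve over a finite extension $k$ of $\Q_p$, with $p\neq\ell$.
\begin{enumerate}
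\item[(i)] Over some finite extension of $k$, with residue field $\F_Q$, the semisimplification of $V_\ell(C)$ is unramified. The eigenvalues of its Frobenius are algebraic integers with complex absolute values in $\{1,\sqrt Q,Q\}$. Only $\sqrt Q$ occurs if $C$ has good reduction.
\item[(ii)] An element of $\Gal(\bar k/k)$ whose degree is an integer $\geq0$ has a characteristic polynomial on $V_\ell(C)$ which lies in $\Z[T]$ and is independent of $\ell\neq p$.
\end{enumerate}
\end{fact}

In particular, Frobenius elements of norm prime to $\ell$ are integral and have bounded eigenvalues.

\begin{lem}\label{powers}
If $g$ is integral and $r\geq1$, then $g^r$ is integral and $\rho_{g^r}(t)\leq\rho_g(rt)^r$.
\end{lem}
\proof
The extension $F_{g^r}/F_g$ is cyclic of some degree $e\mid r$. Let $C$ be a curve over $F_{g^r}$, and let $P$ be the characteristic polynomial of $g^e$ on $V_\ell(C)$. When $C$ is regarded as a curve over $F_g$, its genus is multiplied by $e$ and its Tate module becomes the induced representation, on which $g$ has characteristic polynomial $P(T^e)$. Hence $P\in\Z[T]$, and the roots of $P_C(g^r;T)$ are the $(r/e)$-th powers of the roots of $P$.
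\endproof

\section{Linking patterns and the adele class space}\label{adelic}

In this section we prove Theorem~3. Let $E$ be a number field of degree $d$, with ring of integers $\cO$ and adele ring $\A_E=E_\infty\times\A_{E,f}$. Let $B\subset E_\infty$ be the unit ball for the norm $(\sum_\sigma|\sigma x|^2)^{1/2}$, where $\sigma$ runs through the complex embeddings. We put $\psi(x)=\exp(2\pi i\,{\rm Tr}\,x)$ for $x\in E_\infty$. The \emph{complex forms} of a function $\kappa$ with values in $\Z/\ell$ are the functions $\chi=\exp(2\pi ij\kappa/\ell)$, $1\leq j<\ell$. We extend characters to $0$ by $\kappa(0)=0$.

\subsection{Characters with small Fourier coefficients}

\begin{lem}\label{counting}
Let $x_1,\dots,x_N$ be independent random points of a probability space $\mathcal X$, and let $k:\mathcal X^2\to\Z/\ell$ be measurable. Suppose that every complex form $\chi$ of $k$ satisfies
\begin{equation}\label{bilinear}
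\bigl|\mathbb E\,\chi(x_1,x_2)u(x_1)u'(x_2)\bigr|\leq\epsilon\qquad\text{whenever }|u|,|u'|\leq1.
\end{equation}
Then any prescribed values of the $k(x_a,x_b)$, $a<b$, are taken with probability at least $\ell^{-N(N-1)/2}-\epsilon$.
\end{lem}
\proof
Expand the indicator function of the event in characters of $(\Z/\ell)^{N(N-1)/2}$. The trivial character gives the main term. Any other character involves some pair $a<b$ non-trivially. Once the remaining variables are fixed, each of its other factors depends on at most one of $x_a,x_b$. So its expectation is at most $\epsilon$ in absolute value.
\endproof

Take $\mathcal X=\cO\cap\frac R2B$ and $k(x,y)=\kappa(x-y)$. By Parseval's formula, the left side of \eqref{bilinear} is at most $S_\chi(R)/\#\mathcal X$, where
\[
S_\chi(R):=\max_{\alpha\in E_\infty}\Bigl|\sum_{x\in\cO\cap RB}\chi(x)\psi(\alpha x)\Bigr|.
\]
The probability that two of the $x_a$ coincide tends to $0$ as $R\to\infty$. Therefore \emph{$\kappa$ is universal if $S_\chi(R)=o(R^d)$ for all its complex forms $\chi$}.

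\subsection{Eigenfunctions on the adeles}

A large Fourier coefficient produces an eigenfunction for the action of $E^\times$ on $\A_E$.

\begin{lem}\label{eigen}
Let $\chi$ be a complex form of $\kappa$ with $\limsup S_\chi(R)/R^d>0$. Then there is a non-zero $\Phi\in L^\infty(\A_E)$ such that $\Phi(ay)=\chi(a)\Phi(y)$ for all $a\in E^\times$.
\end{lem}
\proof
Put $H=\#(\cO\cap RB)$. There are $\eta>0$ and a sequence $R\to\infty$, with frequencies $\alpha=\alpha_R$, along which $|\sum_{x\in\cO\cap RB}\chi(x)\psi(\alpha x)|\geq\eta H$. We pass to subsequences freely.

We first show that $\alpha$ is close to a fixed element of $E$. The sum of the inverse norms of the principal prime ideals diverges. By the unit theorem, all but finitely many of them have a generator $\pi$ with $|\sigma\pi|\geq1$ for all $\sigma$, so that $\pi^{-1}B\subset B$. Choose a finite set $\mathcal P$ of such generators, pairwise non-associated, with $s:=\sum_{\mathcal P}1/N\pi\geq9/\eta^2$. Let $\nu(x)$ be the number of $\pi\in\mathcal P$ dividing $x$. Counting multiples of $\pi$ and of $\pi\pi'$ gives $\sum_{x\in\cO\cap RB}(\nu(x)-s)^2\leq(s+o(1))H$. Hence
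\[
\Bigl|\sum_{x\in\cO\cap RB}\nu(x)\chi(x)\psi(\alpha x)\Bigr|\geq(\eta s-\sqrt s-o(1))H\geq(2\sqrt s-o(1))H .
\]
Up to $O(1)$, the sum on the left is $\sum_{y\in\cO\cap RB}\chi(y)\sum_{\pi}\chi(\pi)1_{RB}(\pi y)\psi(\alpha\pi y)$. We apply the Cauchy--Schwarz inequality in $y$. The diagonal terms $\pi=\pi'$ add up to $(s+o(1))H$, so that
\[
\sum_{\pi\neq\pi'}\Bigl|\sum_{y\in\cO\cap R(\pi^{-1}B\cap\pi'^{-1}B)}\psi\bigl(\alpha(\pi-\pi')y\bigr)\Bigr|\geq(3s-o(1))H .
\]
Thus the inner sum is $\gg R^d$ for a fixed pair $\pi\neq\pi'$. Translating $y$ by an element $e$ of a basis of $\cO$ changes this sum by $O(R^{d-1})$, because its range is a dilate of a convex body. It follows that $\psi(\alpha(\pi-\pi')e)=1+O(1/R)$. So $\alpha(\pi-\pi')$ is within $O(1/R)$ of the inverse different $\mathfrak d^{-1}$. Since $\alpha$ only matters modulo $\mathfrak d^{-1}$, we may assume that $\alpha=\xi+\beta_R/R$, with $\xi\in E$ fixed and $\beta_R\to\beta$ in $E_\infty$.

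Now consider the complex measures on $\A_E$ given by
\[
\mu_R(f)=R^{-d}\sum_{x\in E^\times}\chi(x)f(x_\infty/R,\,x_f).
\]
By lattice point counting, $|\mu_R|$ converges vaguely to a Haar measure $dy$. So along a subsequence $\mu_R$ converges to $\Phi(y)\,dy$, with $|\Phi|\leq1$. The convergence holds against every bounded, compactly supported function that is continuous almost everywhere. For $a\in E^\times$ one has $\mu_R(f(a\,\cdot))=\chi(a)^{-1}\mu_R(f)$. As $a$ preserves $dy$, this gives $\Phi(ay)=\chi(a)\Phi(y)$.

The function $x\mapsto\psi(\xi x)$ on $\cO$ is periodic, so it extends to a continuous function $f_\xi$ on $\A_{E,f}$ supported in $\widehat\cO$. For $f(y)=1_B(y_\infty)\psi(\beta y_\infty)f_\xi(y_f)$, the numbers $|\mu_R(f)|$ stay bounded away from $0$. Hence $\Phi\neq0$.
\endproof

The next lemma rests on a basic property of Connes' adele class space \cite{C}.

\begin{fact}[Lagarias--Neshveyev \cite{LN}]\label{ergodic}
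The action of $E^\times$ on $\A_E$ by multiplication is ergodic for the additive Haar measure.
\end{fact}

\begin{lem}\label{sparse}
Under the hypothesis of Lemma~\ref{eigen}, there are continuous characters $\kappa_v:E_v^\times\to\Z/\ell$, almost all unramified, such that $\kappa=\sum_v\kappa_v$ on $E^\times$ and
\[
\sum_{v\ {\rm finite},\ \kappa_v\neq0}\frac1{Nv}<\infty .
\]
\end{lem}
\proof
By Fact~\ref{ergodic} the invariant function $\Phi^\ell$ is a non-zero constant, which we may take to be $1$. For an idele $t$, the function $\Phi(ty)/\Phi(y)$ is also invariant, so it is a constant $\tilde\chi(t)\in\mu_\ell$. This defines a character $\tilde\chi$ of the idele group extending $\chi$.

Choose a continuous, compactly supported product function $f=\otimes f_v$ with $\int\Phi f\neq0$, and with $f_v=1_{\cO_v}$ outside a finite set $S_0$. The formula $\tilde\chi(t)\int\Phi f=\int\Phi(ty)f(y)\,dy$ shows that $\tilde\chi$ is continuous. Hence $\tilde\chi=\prod_v\chi_v$, with almost all $\chi_v$ unramified. If $\chi=\exp(2\pi ij\kappa/\ell)$, we define $\kappa_v$ by $\chi_v=\exp(2\pi ij\kappa_v/\ell)$.

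Let $S$ be a finite set of places disjoint from $S_0$. The function $\Phi(y)\prod_{v\in S}\chi_v(y_v)^{-1}$ is invariant under $\prod_{v\in S}E_v^\times$, so it does not depend on the coordinates $y_v$, $v\in S$. Giving $\cO_v$ measure $1$, we obtain
\[
0<\Bigl|\int\Phi f\Bigr|\leq\|f\|_1\prod_{v\in S}\Bigl|\int_{\cO_v}\chi_v\Bigr| .
\]
If $\chi_v$ is unramified and takes the value $z\neq1$ at a uniformizer, then
\[
\Bigl|\int_{\cO_v}\chi_v\Bigr|=\frac{1-1/Nv}{|1-z/Nv|}\leq1-\frac{1-\cos(2\pi/\ell)}{Nv+1}.
\]
Since $S$ is arbitrary, the series converges.
\endproof

\subsection{Proof of Theorem 3}

Suppose that $\kappa$ is not universal. Then Lemma~\ref{sparse} applies. We assume that $V=\{v\mid\kappa_v\neq0\}$ is infinite, and obtain a contradiction by realizing an arbitrary pattern $(c_{ab})$ on $N$ points.

Let $V_0$ be a finite set containing the archimedean places and those where $\kappa_v$ ramifies, and such that $\sum_{v\in V\setminus V_0}1/Nv<1/N^2$. Choose distinct places $v_{ab}\in V\setminus V_0$, one for each pair $a<b$, and let $V_1=V_0\cup\{v_{ab}\}$.

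For $v\in V_0$, let $U_v\subset E_v^N$ be a small ball around $(1,2,\dots,N)$ on which all differences $x_a-x_b$ are non-zero and all $\kappa_v(x_a-x_b)$ are constant. For $v=v_{ab}$, let $U_v\subset\cO_v^N$ consist of the tuples for which $x_a-x_b$ has a given valuation $e_{ab}\geq1$ and the differences of all other pairs are units. This set is non-empty because the residue field has more than $N$ elements. The character $\kappa_{v_{ab}}$ is a non-zero multiple of the valuation. So the $e_{ab}$ can be chosen in such a way that
\[
\sum_{v\in V_1}\kappa_v(x_a-x_b)=c_{ab}\quad\text{for all $a<b$, on }\prod_{v\in V_1}U_v .
\]
Consider the $x\in\cO^N$ that lie in $RU_v$ at the archimedean places and in $U_v$ at the finite places of $V_1$. The displayed identity holds for them, since an archimedean $\kappa_v$ vanishes on $R>0$. Their number is asymptotic to $cR^{dN}$, with $c>0$.

We discard those $x$ for which some $v\in V\setminus V_1$ divides a difference $x_a-x_b$. For fixed $Y$, the places with $Nv\leq Y$ remove a proportion at most $\frac12+o(1)$, by the Chinese remainder theorem. The non-zero elements of the prime ideal $v$ have length $\gg(Nv)^{1/d}$. So a ball of radius $O(R)$ centred at $0$ contains $O(R^d/Nv)$ of them, uniformly in $v$. The places with $Nv>Y$ therefore remove
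\[
O\Bigl(R^{dN}\sum_{v\in V,\ Nv>Y}1/Nv\Bigr)
\]
tuples, with a constant independent of $Y$. If $Y$ and then $R$ are large, some tuple survives, and it satisfies $\kappa(x_a-x_b)=c_{ab}$. \qed

\section{From linking numbers to places}\label{places}

\begin{prop}\label{fixes}
Let $h\in G$ fix $\mu_{\ell^2}$, and assume that $\langle h\rangle$ is torsion-free and that $h_\ell\neq1$. If the Kummer character $\kappa:F_h^\times\to\Z/\ell$ is not universal, then $h$ fixes a finite place of $\Qb$ not above $\ell$.
\end{prop}
\proof
Write $F=F_h$. By Kummer theory $\kappa$ is non-zero, with kernel $F^{\times\ell}$, and $\kappa(-1)=0$. Let $E_1\subset E_2\subset\cdots$ be number fields with union $F$. By Theorem~3, the restriction of $\kappa$ to $E_i^\times$ is a finite sum $\sum_v\kappa_{i,v}$ of local characters. These are unique, by weak approximation. Consequently $\kappa_{i,v}=\sum_{w\mid v}\kappa_{i+1,w}$ on $E_i^\times$.

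Take any $i$, any place $v_i$ of $E_i$ with $\kappa_{i,v_i}\neq0$, and $x\in E_i^\times$ with $\kappa_{i,v_i}(x)\neq0$. The relation above gives compatible places $v_j$ of $E_j$, for $j\geq i$, with $\kappa_{j,v_j}(x)\neq0$. Let $v$ be a place of $\Qb$ above all of them. Since $x$ is not an $\ell$-th power in the completion of $E_j$ at $v$, the group $D_v\cap\Gal(\Qb/E_j)$ moves a fixed $\ell$-th root of $x$. By compactness so does $D_v\cap\langle h\rangle$. Hence $h$ fixes $v$, by Fact~\ref{schmidt}, and $v$ is finite because $h$ has infinite order. The same fact shows that $h$ fixes only one place. As $i$ and $v_i$ were arbitrary, we conclude that $\kappa=\kappa_{i,v}$ on $E_i^\times$ for every $i$.

It remains to exclude the case where $v$ lies above $\ell$. Assume that it does, and write $v$ additively. We claim that $\kappa(u)\neq0$ for some $u\in F$ with $v(u-1)>0$. Suppose not. Every unit has a power, with exponent prime to $\ell$, that is a principal unit. So all units of $F$ are $\ell$-th powers. Since $\kappa\neq0$, the group $v(F^\times)\subset\Q$ is then not $\ell$-divisible. Whether this group is cyclic or dense, there is $x\in F$ with $0<v(x)\leq v(\ell)$ and $v(x)\notin\ell v(F^\times)$. Write $1+x=(1+y)^\ell$ with $y\in F$. Then $v(y)>0$ and $x\equiv y^\ell\pmod{\ell y}$. This forces $v(x)=\ell v(y)$, a contradiction, and the claim follows.

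Let $k_i$ be the completion of $E_i$ at $v$, and let $\mathfrak f_i$ be the conductor of $\kappa_{i,v}$. The degrees $[k_i:\Q_\ell]$ are unbounded, since $D_v$ has no abelian open subgroup. For large $i$ we have $u\in E_i$ and $u\not\equiv1\pmod{\mathfrak f_i}$. Therefore $N\mathfrak f_i\to\infty$.

Let $\chi$ be a complex form of $\kappa_{i,v}$, let $\varpi$ be a uniformizer of $k_i$, and let $\lambda$ be an additive character of $\cO_{k_i}$. Then
\[
\int_{\cO_{k_i}}\chi(x)\lambda(x)\,dx=\sum_{j\geq0}\frac{\chi(\varpi)^j}{(N\varpi)^j}\int_{\cO_{k_i}^\times}\chi(y)\lambda(\varpi^jy)\,dy .
\]
The Gauss sum on the right vanishes unless $\lambda(\varpi^j\,\cdot)$ has conductor $\mathfrak f_i$. This happens for at most one $j$, and the Gauss sum then has absolute value $(N\mathfrak f_i)^{-1/2}$. By Parseval's formula, Lemma~\ref{counting} applies to $\mathcal X=\cO_{k_i}$ with $\epsilon=(N\mathfrak f_i)^{-1/2}$. So any given pattern is realized by distinct points of $k_i$, for $i$ large. This is an open condition, so the pattern is realized in $E_i$. Thus $\kappa$ is universal, contrary to the hypothesis.
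\endproof

\section{The Gassner matrix of a Galois automorphism}\label{gassner}

Let $m$ be the least power of $\ell$ that does not divide $12$. Thus $m=8$ for $\ell=2$, $m=9$ for $\ell=3$, and $m=\ell$ otherwise. In all cases $12$ has order exactly $\ell$ in $\Z/m$. This section is devoted to the following estimate.

\begin{prop}\label{growth}
Let $h\in G$ be integral and fix $\mu_{m^2}$, and assume that $\langle h\rangle$ is torsion-free and that $h_\ell\neq1$. If the Kummer character of $h$ modulo $\ell$ is universal, then $\rho_h(t)\gg t^{1/12}$.
\end{prop}

We write $F=F_h$ and $n=n(h)$, so that $n$ is an integer and $n\equiv1\pmod{m^2}$. In this section $\kappa$ is the Kummer character modulo $m$. Let $A\subset F$ be a set of $N$ elements, and put $\kappa_{ab}=\kappa(a-b)$ for $a\neq b$ in $A$. Since $-1$ is an $m$-th power in $F$, one has $\kappa_{ab}=\kappa_{ba}$.

\subsection{The matrix and its leading term}

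Let $\Omega$ be the maximal pro-$\ell$ extension of $\Qb(x)$ unramified outside $A\cup\{\infty\}$, taken inside the field of Puiseux series in $1/x$. We let $h$ act on $\Omega$ through the coefficients of these series. It fixes $x$ and the functions $z_b=x^{1/m}(1-b/x)^{1/m}$, $b\in A$, which satisfy $z_b^m=x-b$.

By Riemann's existence theorem, $\Pi=\Gal(\Omega/\Qb(x))$ is a free pro-$\ell$ group on elements $\sigma_a$, $a\in A$, where $\sigma_a$ generates the inertia group of a place $w_a$ above $a$. We normalize $\sigma_a$ so that $\sigma_az_b=\zeta^{\delta_{ab}}z_b$. The action on the $z_b$ defines a quotient
\[
\Gamma=\Pi/\Pi_0=(\Z/m)^A .
\]
Conjugation by $h$ is an automorphism $\varphi$ of $\Pi$ that induces the identity on $\Gamma$.

\begin{lem}\label{longitude}
One has $\varphi(\sigma_a)=y_a\sigma_a^ny_a^{-1}$, where $y_a\in\Pi$ has image $\prod_{b\neq a}\sigma_b^{-\kappa_{ab}}$ in $\Gamma$.
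\end{lem}
\proof
Choose $y_a$ with $hw_a=y_aw_a$. Multiplying it on the right by a power of $\sigma_a$, we may assume that it fixes $z_a$. The automorphism $y_a^{-1}h$ fixes $w_a$ and acts as $h$ on the residue field $\Qb$. So it acts on the inertia group $\Z_\ell(1)$ by the power $n$. For $b\neq a$, the residue of $z_b$ at $w_a$ is an $m$-th root of $a-b$. Hence $y_a^{-1}z_b=y_a^{-1}hz_b=\zeta^{\kappa_{ab}}z_b$.
\endproof

Let $\Lambda=\Z_\ell[\Gamma]$, and let $\mathcal M$ be the free $\Lambda$-module with basis $(e_a)_{a\in A}$. Let $\partial:\Pi\to\mathcal M$ be the continuous map determined by $\partial\sigma_a=e_a$ and $\partial(\sigma\tau)=\partial\sigma+\sigma\partial\tau$. The \emph{Gassner matrix} of $h$ is the $\Lambda$-linear map $M$ defined by $Me_a=\partial\varphi(\sigma_a)$. It satisfies $M\partial=\partial\varphi$, since both sides are crossed homomorphisms that agree on the generators. We shall study the element
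\[
\theta=\tr_\Lambda(M-1)^6=\sum_{\gamma\in\Gamma}\theta(\gamma)\,\gamma\in\Lambda .
\]
Let $\mathcal R=(\Z/m)[X_a\mid a\in A]/(X_a^2)$. The rule $\sigma_a\mapsto1+X_a$ defines a ring homomorphism $\Lambda\to\mathcal R$.

\begin{lem}\label{laplace}
The part of degree $6$ of the image of $\theta$ in $\mathcal R$ is $\tr\,\mathcal L^6$, where
\[
\mathcal L_{ab}=\kappa_{ab}X_a\quad(a\neq b),\qquad\mathcal L_{aa}=-\sum_{b\neq a}\kappa_{ab}X_b .
\]
\end{lem}
\proof
Since $\sigma_a^m$ is trivial in $\Gamma$, we have $\partial(\sigma_a^n)=\frac{n-1}m\partial(\sigma_a^m)+e_a\equiv e_a\pmod m$. Therefore
\[
Me_a\equiv(1-\sigma_a)\,\partial y_a+y_ae_a\pmod m .
\]
By Lemma~\ref{longitude}, the image of $y_a$ in $\mathcal R$ is $1-\sum_b\kappa_{ab}X_b$ up to terms of degree $\geq2$, and the image of $\partial y_a$ has constant term $-\sum_b\kappa_{ab}e_b$. So $(M-1)e_a=\sum_b\mathcal L_{ab}e_b$ up to terms of degree $\geq2$.
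\endproof

\subsection{An upper bound for the number of monomials}

\begin{lem}\label{upper}
Put $\rho=\max(|n|,\rho_h(mN))$. At most $N^2(1+\rho)^{12}$ of the coefficients $\theta(\gamma)$ are non-zero.
\end{lem}
\proof
Let $Y$ be the curve over $F$ with function field $F(x,(z_b)_{b\in A})$. We call its points above $A\cup\{\infty\}$ the cusps. The group $\Pi_0$ is the geometric pro-$\ell$ fundamental group of the complement of the cusps, and $\varphi$ induces on it the Galois action of $h$. Let $I\subset\Lambda$ be the augmentation ideal. There are exact sequences
\[
0\to\Pi_0^{\rm ab}\xrightarrow{\ \partial\ }\mathcal M\to I\to0,\qquad
0\to\Z_\ell(1)\to\Z_\ell(1)^{\rm cusps}\to\Pi_0^{\rm ab}\to T_\ell({\rm Jac}\,Y)\to0 .
\]
The first is Crowell's sequence \cite[Ch.~9]{Mo}, in which $e_a\mapsto\sigma_a-1$. Both are $\Gamma$-equivariant. The map $M$ acts as $h$ on $\Pi_0^{\rm ab}$ and as the identity on $I$.

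We first show that $\theta(\gamma)\in\Z$. We claim that $\tr_{\Z_\ell}(\gamma M^j)\in\Z$ for all $\gamma\in\Gamma$ and $j\geq0$. This is clear for $j=0$, since $\mathcal M$ is free. Let $j\geq1$. The contributions of $I$ and of the cusps are integers, because $n\in\Z$. For $c=(c_b)\in(F_{h^j}^\times)^A$, let $Y_c$ be the twist of $Y$ given by $z_b^m=c_b(x-b)$. Under the identification of $Y_c$ with $Y$ over $\Qb$, the element $h^j$ acts on $V_\ell(Y_c)$ as $\gamma_ch^j$. Here $\gamma_c\in\Gamma$ is, up to sign, the vector of values of the Kummer character of $h^j$ at the $c_b$. The group $\langle h^j\rangle$ has a cyclic quotient of order $m$, so every element of $\Gamma$ is of the form $\gamma_c$. Since $h^j$ is integral by Lemma~\ref{powers}, the claim follows. Now
\[
\#\Gamma\cdot\theta(\gamma)=\tr_{\Z_\ell}\bigl(\gamma^{-1}(M-1)^6\bigr)\in\Z ,
\]
so that $\theta(\gamma)\in\Z[1/\ell]\cap\Z_\ell=\Z$.

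Next, fix an isomorphism $\Qb_\ell\simeq\C$, and let $\chi$ be a character of $\Gamma$. Then $\chi(\theta)=\sum(\alpha-1)^6$, where $\alpha$ runs through the $N$ eigenvalues of $M$ on $\mathcal M\otimes_{\Lambda,\chi}\Qb_\ell$. By the exact sequences, each $\alpha$ is $1$, or $n$ times a root of unity, or an eigenvalue of $h$ on $V_\ell(Y/\ker\chi)$. The curve $Y/\ker\chi$ is defined over $F$. It is a cover of the line of degree at most $m$ with at most $N+1$ branch points, so its genus is at most $mN$. Hence $|\chi(\theta)|\leq N(1+\rho)^6$. Parseval's formula gives
\[
\sum_\gamma\theta(\gamma)^2=\frac1{\#\Gamma}\sum_\chi|\chi(\theta)|^2\leq N^2(1+\rho)^{12},
\]
and each non-zero term on the left is at least $1$.
\endproof

\subsection{Hexagons and a lower bound}

Let $w\geq1$ be an integer. By universality we can take for $A$ a set of $N=6w^2$ points $a^i_{st}$, with $i\in\Z/6$ and $1\leq s,t\leq w$, such that
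\begin{equation}\label{pattern}
\kappa_{ab}\equiv
\begin{cases}
1\pmod\ell&\text{if }\{a,b\}=\{a^i_{st},\,a^{i+1}_{tu}\}\text{ for some }i,s,t,u,\\
0\pmod\ell&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{lower}
For this choice of $A$, at least $w^6-300N^2$ of the coefficients $\theta(\gamma)$ are non-zero.
\end{lem}
\proof
Let $A_i=\{a^i_{st}\}_{s,t}$. To $f\in\mathcal R$ we associate a square matrix $[f]$ of size $w^6$ over $\Z/m$. Its rows are indexed by $(a_0,a_2,a_4)\in A_0\times A_2\times A_4$ and its columns by $(a_1,a_3,a_5)\in A_1\times A_3\times A_5$. The corresponding entry is the coefficient of $X_{a_0}\cdots X_{a_5}$ in $f$.

By the rank of a matrix we mean the least number of generators of the group spanned by its columns. This rank is subadditive, because a subgroup of a finite abelian group needs no more generators than the group itself.

An element $\gamma=(\gamma_a)\in\Gamma$ has image $\prod_a(1+\gamma_aX_a)$ in $\mathcal R$. Its matrix has entries $\gamma_{a_0}\cdots\gamma_{a_5}$, and so has rank at most $1$. By Lemma~\ref{laplace}, the number of non-zero $\theta(\gamma)$ is therefore at least the rank of $[\tr\,\mathcal L^6]$.

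We expand
\[
\tr\,\mathcal L^6=\sum_{b:\,\Z/6\to A}\ \prod_i\mathcal L_{b_ib_{i+1}},
\]
and we call $i$ a \emph{move} of $b$ if $b_{i+1}\neq b_i$. At most $15N^2$ sequences have fewer than three moves. Each contributes a product of six linear forms, whose matrix has rank at most $\binom63=20$. Their total contribution has rank at most $300N^2$.

Consider a sequence with $j\geq3$ moves. A move $i$ contributes the factor $X_{b_i}$, and $X_a^2=0$. So we may assume that the points $b_i$ at the moves are distinct. They then form an oriented cycle of length $j$. The dihedral group of order $12$ acts on these sequences through $\Z/6$. The action is free: a non-trivial rotation cannot fix $b$, since the points at the moves are distinct, and a reflection reverses the orientation of the cycle. The action also preserves the product, since $\kappa_{ab}=\kappa_{ba}$. Hence each orbit contributes $12$ times a single product.

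As $12\ell=0$ in $\Z/m$, an orbit contributes only if all the edges of its cycle are of the first kind in \eqref{pattern}. It contributes to the matrix only if the vertices of the cycle lie in different sets $A_i$. Such a cycle goes once around $\Z/6$, so it has the form
\[
\bigl(a^0_{s_0s_1},\,a^1_{s_1s_2},\,a^2_{s_2s_3},\,a^3_{s_3s_4},\,a^4_{s_4s_5},\,a^5_{s_5s_0}\bigr).
\]
Every row and every column belongs to exactly one of these hexagons. So the sequences with at least three moves contribute $12$ times a permutation matrix. Its columns span a copy of $(\Z/\ell)^{w^6}$, and its rank is $w^6$. The lemma follows by subadditivity.
\endproof

\begin{proof}[Proof of Proposition \ref{growth}]
Lemmas~\ref{upper} and~\ref{lower} give, for every $w\geq1$,
\[
\bigl(1+\max(|n|,\rho_h(6mw^2))\bigr)^{12}\geq\frac{w^2}{36}-300 .
\]
The function $\rho_h$ is non-decreasing and $\rho_h(1)\geq1$, so the estimate follows.
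\end{proof}

\section{The Riemann hypothesis and the periodic orbits}\label{rh}

\subsection{Integral elements of a decomposition group}

We use two further known results.

\begin{fact}[The $\ell$-adic six exponentials theorem \cite{Se}]\label{six}
Let $\beta_1,\beta_2,\beta_3\in\Qb$ be multiplicatively independent $\ell$-adic units, and let $f\in\Z_\ell$. If the three numbers $\exp(kf\log\beta_i)$ are algebraic for all sufficiently divisible integers $k$, then $f\in\Q$.
\end{fact}

\begin{fact}\label{chebotarev}
Let $t\geq2$, let $K$ be an integer prime to $p$, and let $\sigma\in{\rm Sp}_{2t}(\Z/K)$. For every sufficiently large power $Q\equiv1\pmod K$ of $p$, there is a geometrically connected curve of genus $t$ over $\F_Q$ whose Frobenius polynomial is congruent modulo $K$ to the characteristic polynomial of $\sigma$.
\end{fact}

The latter is Chebotarev's theorem for the moduli space of curves, whose geometric monodromy group modulo $K$ is the full symplectic group. See \cite[\S5]{DM} and \cite[Ch.~9--10]{KS}.

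\begin{lem}\label{local}
Let $g$ be integral and fix a place $v$ above $p\neq\ell$. Let $f\in\Z_\ell$ be the $\ell$-adic component of $\deg(g)$.
\begin{enumerate}
\item[(i)] The number $f$ is an integer $\geq0$, one has $|n(g)|=p^f$, and the eigenvalues of $g$ have absolute value $1$, $p^{f/2}$ or $p^f$.
\item[(ii)] If $f>0$, then $\deg(g)=f$.
\end{enumerate}
\end{lem}
\proof
$(i)$ A curve $C$ over $F_g$ is defined over a number field contained in $F_g$. Apply Fact~\ref{weil}$(i)$ over the completion of this field at $v$. Write $Q=p^e$, and let $\beta$ run through the Frobenius eigenvalues. For $k$ sufficiently divisible, the eigenvalues of $g^{ek}$ on $V_\ell(C)$ are the numbers
\[
\beta^{k\deg(g)}=\exp(kf\log\beta),
\]
which are therefore algebraic. The same is true for $\beta=p$, since $n(g)=p^{\deg(g)}$ in $\Z_\ell^\times$.

Take two elliptic curves with complex multiplication by distinct imaginary quadratic fields $K_1,K_2$ in which $p$ splits. They are defined over number fields, so we can regard them as curves over $\Q$ and extend scalars to $F_g$. They have ordinary reduction, and give eigenvalues $\beta_i\in K_i$ of which no non-zero power is rational. Since $K_1\cap K_2=\Q$, the numbers $p,\beta_1,\beta_2$ are multiplicatively independent. By Fact~\ref{six}, $f$ is rational.

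Now $n(g)^k=p^{kf}$ for $k$ sufficiently divisible, and $n(g)\in\Z$. So $f$ is an integer $\geq0$ and $|n(g)|=p^f$. Every eigenvalue $\alpha$ of $g$ satisfies a relation $\alpha^{ek}=\beta^{kf}$, which gives its absolute value.

$(ii)$ Put $u=\deg(g)-f\in\widehat\Z$. Its $\ell$-adic component is zero. So for an $\ell$-adic unit $\beta$ one has $\beta^{\deg(g)}=\beta^f\omega(\beta)^u$, where $\omega(\beta)$ is the Teichm\"uller representative.

Let $J$ be any positive integer prime to $\ell$. Choose $t\geq2$ and an element of ${\rm Sp}_{2t}(\F_\ell)$ having an eigenvalue of order $J$ in $\overline\F_\ell^\times$. By Dirichlet's theorem there are large primes $s,s'\notin\{p,\ell\}$ with $\gcd(s-1,s'-1)=2$. Choose diagonal elements of ${\rm Sp}_{2t}(\F_s)$ and ${\rm Sp}_{2t}(\F_{s'})$ whose eigenvalues are distinct even up to sign. Fact~\ref{chebotarev}, with $K=\ell ss'$, provides a curve $C_0$ over some $\F_{p^e}$ that realizes these three elements.

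Let $L$ be the splitting field of the Frobenius polynomial of $C_0$. Both $s$ and $s'$ split completely in $L$, so the only roots of unity in $L$ are $\pm1$. It follows that no quotient of two distinct Frobenius eigenvalues of $C_0$ is a root of unity.

The valuation ring of $v$ in $F_{g^e}$ is henselian, and its residue field contains $\F_{p^e}$. Since the moduli stack of curves is smooth over $\Z$, the curve $C_0$ lifts to this ring. The eigenvalues of $g^e$ on the generic fibre are the numbers $\beta^f\omega(\beta)^u$, where $\beta$ runs through the Frobenius eigenvalues of $C_0$. By Lemma~\ref{powers} they are permuted by $\Gal(\Qb/L)$. But this group multiplies each of them by a root of unity. As $f>0$, it must fix each of them. Hence $\omega(\beta)^u\in L$, so $\omega(\beta)^{2u}=1$. Taking $\beta$ with $\omega(\beta)$ of order $J$, we find that $J$ divides $2u$. Since $J$ is arbitrary, $u=0$.
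\endproof

\subsection{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem 1]
Let $r$ be the order of $(\Z/m^2)^\times$, and put $\delta=1/(12r)$. Clearly $(i)$ and $(ii)$ exclude each other.

If $\langle g\rangle$ has torsion, then $g$ is a complex conjugation by Fact~\ref{schmidt}, and $(i)$ holds with $q=1$. If $g_\ell=1$, then $g$ has finite order in every $\ell$-adic representation, and again $(i)$ holds with $q=1$.

In the remaining case put $h=g^r$. This element is integral and fixes $\mu_{m^2}$. The group $\langle h\rangle$ is torsion-free and $h_\ell\neq1$. If the Kummer character of $h$ modulo $\ell$ is universal, then Lemma~\ref{powers} and Proposition~\ref{growth} give
\[
\rho_g(rt)^r\geq\rho_h(t)\gg t^{1/12},
\]
which is $(ii)$. If it is not universal, then by Proposition~\ref{fixes} the element $h$, and hence $g$, fixes a place above a prime $p\neq\ell$. Lemma~\ref{local} now gives $(i)$ with $q=p^f$. In particular, when $f=0$ the element $g_\ell$ has degree $0$, so it lies in the inertia group.
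\end{proof}

\begin{proof}[Proof of Theorem 2]
The element $gg_\ell^{-1}$ commutes with $g_\ell$ and has finite order on each $V_\ell(C)$. So we may assume that $g=g_\ell$. Elements of inertia groups away from $\ell$ are quasi-unipotent, by Fact~\ref{weil}$(i)$ at finite places and trivially at archimedean ones.

Conversely, suppose that $g$ is quasi-unipotent on all curves over $\Q$. A curve $C$ over $F_g$ descends to a number field contained in $F_g$. Regarding this model as a curve over $\Q$, we obtain a Tate module of which $V_\ell(C)$ is a $g$-stable summand. So the eigenvalues of $g$ on $V_\ell(C)$ are roots of unity. Their orders are powers of $\ell$, since $g^{\ell^k}\to1$. The cyclotomic polynomials of $\ell$-power order are irreducible over $\Q_\ell$, so $P_C(g;T)\in\Z_\ell[T]$ is a product of such polynomials. Thus $g$ is integral, with bounded eigenvalues and $|n(g)|=1$, and Theorem~1 applies.
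\end{proof}

\subsection{Non-abelian monodromy of the scaling flow}

Let $n\geq2$ be an integer prime to $\ell$. Consider the adeles whose components are $0$ at the primes dividing $n$, units $u=(u_p)$ at the other primes, and $\lambda>0$ at infinity. In $\Q^\times\backslash\A_\Q$ the points $(u,\lambda)$ and $(nu,n\lambda)$ coincide. So the scaling flow on $X_\Q$ has a loop $C_n$ of length $\log n$, with monodromy $n\in\prod_{p\nmid n}\Z_p^*$. For $n=p^f$ this is the periodic orbit $C_p$ of \cite{CC1}, traversed $f$ times. For other $n$ it lies in a stratum where several coordinates vanish.

We say that $g\in G$ \emph{lifts} $C_n$ if it raises the roots of unity of order prime to $n$ to the $n$-th power. For an integral lift and a curve $C$ over $F_g$, the numerator of the zeta function is
\[
L_C(g,s)=\det\bigl(1-n^{-s}g\mid V_\ell(C)\bigr).
\]

\begin{cor}\label{orbits}
The loop $C_n$ has an integral lift for which the functions $L_C(g,s)$ have a common zero-free half-plane $\Re(s)>\sigma$ if and only if $n$ is a power of a prime $p$. In that case:
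\begin{enumerate}
\item[(i)] These lifts are exactly the Frobenius elements of norm $n$. Their images in $\pi_1^{et}(\Spec\Z_{(p)})$ form a single conjugacy class.
\item[(ii)] The zeros of $L_C(g,s)$ have real part $0$, $\frac12$ or $1$. They all have real part $\frac12$ if $C$ has good reduction at the place fixed by $g$.
\item[(iii)] Let $n=p$, and let $L$ be any number field unramified at $p$. The mapping torus of $g$ on ${\rm Hom}(L,\Qb)$, with return time $\log p$, has one circle of length $\log N\mathfrak p$ for each prime $\mathfrak p$ of $L$ above $p$.
\end{enumerate}
\end{cor}
\proof
For such a lift one has $n(g)=n$, and the eigenvalues are bounded by $n^\sigma$. By Theorem~1, $n$ is a prime power and $g$ is a Frobenius element of norm $n$. The converse, and $(ii)$, follow from Fact~\ref{weil}. The remaining assertions are standard properties of Frobenius elements. The places above $p$ are conjugate, and the cycles of Frobenius on ${\rm Hom}(L,\Qb)$ correspond to the primes above $p$, with lengths equal to the residue degrees.
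\endproof

A zero-free half-plane therefore selects the orbits $C_p$ among the loops $C_n$. It also determines their monodromy in the whole fundamental group of $\Spec\Z_{(p)}$, whose abelianization is the group used in \cite{CC1}.

\begin{rem}
We have not tried to optimize the exponent $\delta$. We also leave open whether case $(ii)$ of Theorem~1 occurs, that is, whether integrality alone already implies $(i)$.
\end{rem}

\end{document}
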